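\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}

\title{Infinitesimal Rigidity of Cyclic Coverings by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Battista's theorem that some geometrically infinite hyperbolic 4- and 5-manifolds are infinitesimally rigid. As in his work, the examples are infinite cyclic coverings with finitely generated fundamental group, and the 5-dimensional one is diffeomorphic to $N\times\matR$. In place of a computer calculation we use two simple operations: we double a manifold along its geodesic boundary, and we perturb the cohomology class that defines the covering.
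\end{abstract}

\maketitle

\section{Introduction}

How far a hyperbolic structure can be deformed depends on its dimension and on its volume. In finite volume the answer is classical: there are no infinitesimal deformations on a closed manifold of dimension at least 3, nor on a cusped one of dimension at least 4.

Less is known about the \emph{geometrically infinite} manifolds, those whose convex core has infinite volume. In dimension 3 the ones with finitely generated fundamental group are limits of geometrically finite manifolds, by the density theorem (see \cite{NS}). Battista \cite{Bat} discovered that in higher dimension they may be rigid.

Our hyperbolic manifolds are connected, complete and orientable. The holonomy $\rho\colon\pi_1(X)\to\Isom(\matH^n)$ of such a manifold $X$ makes $\so(n,1)$ a $\pi_1(X)$-module through the adjoint action, and $X$ is \emph{infinitesimally rigid} if $H^1(\pi_1(X);\so(n,1))=0$. When $\pi_1(X)$ is finitely generated, this implies that all the representations near $\rho$ are conjugate to it \cite{We2}. We give a new proof of the main theorem of \cite{Bat}.

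\begin{teo}\label{main:teo}
For $n=4$ and for $n=5$ there is a geometrically infinite hyperbolic $n$-manifold that is infinitesimally rigid. It can be chosen with finitely generated fundamental group.
\end{teo}

The examples are infinite cyclic coverings $\widetilde M_\alpha=\matH^n/\ker\alpha$, where $M$ has finite volume and $\alpha\in H^1(M;\matZ)=\Hom(\pi_1(M),\matZ)$. The class $\alpha$ is represented by a circle-valued Morse function, which determines the topology of the covering:
\begin{itemize}
\item in dimension 4 we get $N\times[0,1]$ with infinitely many 2-handles attached to each side, for a closed 3-manifold $N$;
\item in dimension 5 we get $N\times\matR$, where $N$ is the interior of a compact aspherical 4-manifold and is not hyperbolic.
\end{itemize}
These are not the very coverings of \cite{Bat}. In dimension 5 we use the same manifold $M$, with a nearby fibration. In dimension 4 we take $M$ closed, a case for which \cite{Bat} gives numerical evidence only.

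The proof in \cite{Bat} determines by computer the rank of a linear system, of size $175104\times73728$ in dimension 5. We use totally geodesic hypersurfaces instead. A \emph{wall} in $M$ is a properly embedded, co-oriented, totally geodesic hypersurface of finite volume, possibly disconnected. Its \emph{dual class} in $H^1(M;\matZ)$ counts the signed intersections of a loop with it. An \emph{open cone} is an open set invariant under positive scalars.

\begin{teo}\label{general:teo}
Let $M$ be a hyperbolic $n$-manifold, either closed with $n\ge4$ or of finite volume with $n\ge5$. Suppose that some non-zero class $\phi\in H^1(M;\matZ)$ has finitely generated kernel and is a real linear combination of classes dual to walls. Let $U\subset H^1(M;\matR)$ be a non-empty open cone whose primitive integral classes all have finitely generated kernel. Then $\widetilde M_\alpha$ is infinitesimally rigid for some primitive class $\alpha\in U$.
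\end{teo}

The proof has two steps. First, cut $M$ along a wall. An infinitesimal deformation of a piece, glued to \emph{minus} its mirror image, gives one of the double, and therefore vanishes. This already proves the first sentence of Theorem \ref{main:teo}, in every dimension $n\geq4$. Second, the deformations of all the coverings $\widetilde M_\alpha$ with finitely generated fundamental group are detected by a single algebraic set of characters of $\pi_1(M)$. The first step forces this set to have codimension at least two, so we can choose a one-parameter subgroup that misses it. The only rigidity theorem we quote is the classical one for finite volume.

The closest earlier work, apart from \cite{Bat}, is that of Kerckhoff and Storm \cite{KS}, who proved with harmonic forms that compact hyperbolic manifolds of dimension at least 4 with geodesic boundary are infinitesimally rigid. They also point out that doubling excludes the deformations that keep the boundary geodesic. The change of sign, which excludes all the others and so reproves their theorem, is something we have not found in the literature. The study of abelian coverings through eigenvalues and sets of characters goes back to Milnor \cite{Milnor} and Dwyer -- Fried \cite{DF}; see \cite{LS} for twisted coefficients. The proof of Proposition \ref{codim:prop} is in the spirit of McMullen's Alexander norm \cite{McM}, and Lemma \ref{avoid:lemma} is an elementary relative of a theorem of Bombieri and Zannier \cite[Appendix]{Sch}. The manifolds $M$ and their Morse functions come from \cite{BM,IMM1,IMM2}, which build on \cite{JNW}.

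\subsection*{Structure of the paper}
Section \ref{walls:section} introduces the two finite-volume manifolds and their walls, and Section \ref{covering:section} describes the topology of their cyclic coverings. Section \ref{doubling:section} contains the doubling argument. In Section \ref{choice:section} we prove Theorems \ref{general:teo} and \ref{main:teo}, and in Section \ref{questions:section} we discuss the range of the method.

\section{Colourings and Walls}\label{walls:section}

Let $P\subset\matH^n$ be a right-angled polytope of finite volume. A \emph{colouring} gives each facet one of $c$ colours, so that adjacent facets get different ones. It defines a hyperbolic manifold $M$ made of copies $P_v$ of $P$, with $v\in(\matZ/2\matZ)^c$: a facet of colour $i$ in $P_v$ is glued to the same facet in $P_{v+e_i}$.

Let $F$ be a facet of colour $i$. The facets adjacent to $F$ are orthogonal to it and have other colours, so the copies of $F$ in $M$ fit together to form a wall. We co-orient it from the side $v_i=0$ to the side $v_i=1$, and call $\psi_F$ its dual class.

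A \emph{state} $s$ assigns a real number $s(F)$ to each facet; the letters O and I used in \cite{IMM2} correspond to $1$ and $-1$. It defines a cocycle on the dual cube complex, with value $s(F)$ on every edge that crosses a copy of $F$ in the positive direction. Hence the class of the state is
\[
[s]=\sum_F s(F)\,\psi_F ,
\]
a linear combination of classes dual to walls.

A finite-volume hyperbolic manifold $M$ is the interior of a compact manifold $\overline M$. A \emph{circle-valued Morse function} is a smooth map $f\colon\overline M\to\matR/\matZ$ with non-degenerate critical points, whose restriction to the boundary has no critical points. We write $[f]\in H^1(M;\matZ)$ for its class. We need the following published examples.

\begin{fact}[{\cite[Theorem 1 and Section 2.4]{BM}}]\label{four:fact}
A colouring of the right-angled 120-cell gives a closed hyperbolic 4-manifold $Z$ with a circle-valued Morse function $f$, all of whose critical points have index 2, such that $[f]$ is the class of a state.
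\end{fact}

\begin{fact}\label{five:fact}
A colouring of the right-angled polytope $P_5\subset\matH^5$ gives a cusped hyperbolic 5-manifold $M^5$ with the following two properties.
\begin{enumerate}
\item There is a fibration $f\colon\overline{M^5}\to\matR/\matZ$, that is, a circle-valued Morse function without critical points \cite[Theorem 1 and Section 1]{IMM1}.
\item There is a state whose class is integral, non-zero, and has finitely generated kernel \cite[Theorem 1 and Section 2]{IMM2}.
\end{enumerate}
\end{fact}

The classes in (1) and (2) are different, and we will use both.

\section{The Infinite Cyclic Coverings}\label{covering:section}

Let $M$ have finite volume and let $\alpha\in H^1(M;\matZ)$ be non-zero. A non-trivial normal subgroup of $\pi_1(M)$ has the whole sphere as its limit set. So $\widetilde M_\alpha$ is its own convex core, and since it has infinite volume it is geometrically infinite.

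Circle-valued Morse functions survive a perturbation of their class. The argument is Tischler's \cite{Ti}.

\begin{lemma}\label{open:lemma}
Let $f$ be a circle-valued Morse function on $\overline M$. There is an open cone $U\subset H^1(M;\matR)$ containing $[f]$ in which every integral class is represented by a circle-valued Morse function with the same critical points and indices as $f$.
\end{lemma}

\begin{proof}
Represent a basis of $H^1(\overline M;\matR)$ by closed forms $\eta_i$. After subtracting exact forms, we may assume that they vanish near the critical points of $f$. For all small $\epsilon_i$, the form $df+\sum\epsilon_i\eta_i$ agrees with $df$ near those points, and by compactness it has no other zeros and restricts to a form without zeros on the boundary. Let $U$ consist of the positive multiples of the classes of these forms. A multiple with integral periods integrates to the required function.
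\end{proof}

\begin{cor}\label{topology:cor}
Let $f$ be the function on $Z$ or on $M^5$ given by Facts \ref{four:fact} and \ref{five:fact}, and let $U$ be as in Lemma \ref{open:lemma}. For every primitive $\alpha\in U$ the group $\ker\alpha$ is finitely generated, and the covering $\widetilde M_\alpha$ has the topology described after Theorem \ref{main:teo}.
\end{cor}

\begin{proof}
The Morse function representing $\alpha$ lifts to a proper real function on the cyclic covering of $\overline M$, which is connected. Let $\overline N$ be a regular level set. In dimension 5 the covering is $\overline N\times\matR$. In dimension 4 it is obtained from $\overline N\times[0,1]$ by attaching 2-handles, infinitely many on each side because $Z$ has non-zero Euler characteristic. In both cases the compact manifold $\overline N$ is connected and $\pi_1(\overline N)$ surjects onto $\ker\alpha$. In dimension 5 the fibre is aspherical because $M^5$ is, and Mostow rigidity prevents it from being hyperbolic, as observed in the introduction of \cite{IMM1}.
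\end{proof}

\section{Infinitesimal deformations and doubling}\label{doubling:section}

\subsection{Twisted coefficients}
Put $\g=\so(n,1)\otimes\matC$; complexifying does not affect the vanishing of cohomology. Let $X$ be a hyperbolic $n$-manifold, possibly with geodesic boundary. For a character $\chi\colon\pi_1(X)\to\matC^*$, let $\g_\chi$ be $\g$ with the action
\[
\gamma\cdot v=\chi(\gamma)\Ad(\rho(\gamma))v .
\]
We use the same symbol for the associated local system, so that $H^1(X;\g_\chi)=H^1(\pi_1(X);\g_\chi)$. For $\chi=1$ this is the system $\g$ of complexified local Killing fields.

Here is the classical rigidity theorem.

\begin{fact}[Calabi \cite{Cal}, Weil \cite{We1}, Garland -- Raghunathan \cite{GR}]\label{lattice:fact}
Let $X$ be a hyperbolic $m$-manifold, either closed with $m\ge3$ or of finite volume with $m\ge4$. Then $H^1(X;\so(m,1))=0$.
\end{fact}

We also need to know that there are no invariant vectors.

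\begin{lemma}\label{H0:lemma}
Let $n\geq 3$, and let $\Lambda$ be the fundamental group of a finite-volume hyperbolic $n$-manifold, or of a connected wall in any hyperbolic $n$-manifold. For every character $\chi$, the commutator subgroup $\Lambda'$ of $\Lambda$ fixes no non-zero vector of $\g_\chi$.
\end{lemma}

\begin{proof}
The character is trivial on $\Lambda'$. So the real and imaginary parts of a fixed vector are Killing fields of $\matH^n$ whose flows commute with $\Lambda'$. An isometry commuting with $\Lambda'$ moves all the points of a $\Lambda'$-orbit by the same distance, hence it fixes the limit set of $\Lambda'$ pointwise. This is also the limit set of $\Lambda$, and it contains the boundary of a hyperplane. Only the identity and one reflection fix that boundary pointwise, so the flows are trivial.
\end{proof}

\subsection{Doubling}
A \emph{block} is a hyperbolic $n$-manifold $Y$ with non-empty totally geodesic boundary, such that either $n\ge4$ and $Y$ is compact, or $n\ge5$ and both $Y$ and $\partial Y$ have finite volume. These are the conditions under which Fact \ref{lattice:fact} applies both to the double of $Y$ and to the components of $\partial Y$.

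\begin{prop}\label{double:prop}
If $Y$ is a block and $\chi$ has finite order, then $H^1(Y;\g_\chi)=0$.
\end{prop}

\begin{proof}
A finite covering of a block is a block, and the pull-back to it is injective on cohomology by transfer. So we may assume that $\chi=1$.

Let $S=\partial Y$, let $D=Y\cup_SY'$ be the double, and let $\sigma$ be the reflection of $D$ that exchanges the two halves. As an isometry, $\sigma$ acts on local Killing fields. Along $S$, which it fixes pointwise, it splits the local system into eigenspaces $\g=\g^+\oplus\g^-$. The Killing fields invariant under the reflection in a hyperplane form the Lie algebra $\so(n-1,1)$ of that hyperplane, so $\g^+$ is the system of complexified local Killing fields of $S$. By Fact \ref{lattice:fact} we have $H^1(S;\g^+)=0$. Therefore
\[
\sigma^*=-1\quad\text{on}\quad H^1(S;\g)=H^1(S;\g^-).
\]
Now take $c\in H^1(Y;\g)$ and put $c'=-\sigma^*c\in H^1(Y';\g)$. The classes $c$ and $c'$ have the same restriction to $S$. By Mayer -- Vietoris they are the restrictions of a class in $H^1(D;\g)$. This group vanishes by Fact \ref{lattice:fact}, so $c=0$.
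\end{proof}

\subsection{Gluing blocks}

\begin{prop}\label{cut:prop}
Let $X$ be a hyperbolic manifold, cut into blocks (possibly infinitely many) by a properly embedded, co-oriented, totally geodesic hypersurface $\Sigma$. If a character $\chi$ of $\pi_1(X)$ has finite order on each block, then $H^1(X;\g_\chi)=0$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
H^1(X,X\setminus\Sigma;\g_\chi)\longrightarrow H^1(X;\g_\chi)\longrightarrow H^1(X\setminus\Sigma;\g_\chi).
\]
By excision to a product neighbourhood of $\Sigma$, the first group is $H^0(\Sigma;\g_\chi)$, which vanishes by Lemma \ref{H0:lemma}. The last group is a product over the blocks, and vanishes by Proposition \ref{double:prop}.
\end{proof}

This is enough for the first sentence of Theorem \ref{main:teo}.

\begin{cor}\label{all:cor}
For every $n\ge4$ there is a geometrically infinite hyperbolic $n$-manifold that is infinitesimally rigid.
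\end{cor}

\begin{proof}
Millson \cite{Millson} constructed a closed hyperbolic $n$-manifold $M$ with a connected non-separating wall. Let $\psi$ be the dual class. The covering $\widetilde M_\psi$ is geometrically infinite, and it is a chain of copies of the block obtained by cutting $M$ along the wall. Apply Proposition \ref{cut:prop} with $\chi=1$.
\end{proof}

The fundamental groups of these manifolds are not finitely generated. In the next section we obtain finitely generated ones.

\section{Choosing a rigid covering}\label{choice:section}

Let $M$ and $\phi$ be as in Theorem \ref{general:teo}, with $\phi$ rescaled to be primitive. Put $\Gamma=\pi_1(M)$ and let $H\cong\matZ^r$ be $H_1(M;\matZ)$ modulo torsion. We work in the torus of characters $T=\Hom(H,\matC^*)\cong(\matC^*)^r$. A class $\alpha\in H^1(M;\matZ)=\Hom(H,\matZ)$ defines a one-parameter subgroup $t\mapsto t^\alpha$ of $T$, where $t^\alpha(h)=t^{\alpha(h)}$. Define
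\[
\calV=\{\chi\in T\ :\ H^1(\Gamma;\g_\chi)\neq0\}.
\]

This set is Zariski closed. Indeed, fix a finite presentation of $\Gamma$. A cocycle is an assignment of vectors to the generators that satisfies a linear system, given by the relators, whose coefficients are Laurent polynomials in $\chi$. By Lemma \ref{H0:lemma} the coboundaries have dimension $\dim\g$ for every $\chi$. So $\calV$ is the locus where the system has more than $\dim\g$ independent solutions, and it is defined by the vanishing of minors.

\subsection{Characters and cyclic coverings}

\begin{lemma}\label{eigen:lemma}
Let $\alpha$ be a primitive class with finitely generated kernel $K$.
\begin{enumerate}
\item For each $\chi\in T$ there are only finitely many $t\in\matC^*$ with $\chi t^\alpha\in\calV$.
\item If $t^\alpha\notin\calV$ for all $t\in\matC^*$, then $\widetilde M_\alpha$ is infinitesimally rigid.
\end{enumerate}
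\end{lemma}

\begin{proof}
The space $H^1(K;\g_\chi)$ has finite dimension, and an element of $\Gamma$ on which $\alpha$ equals $1$ induces an automorphism $\tau$ of it. Replacing $\chi$ by $\chi t^\alpha$ leaves this space unchanged and multiplies $\tau$ by $t$. By Lemma \ref{H0:lemma} the group $K$ has no invariant vectors, so the inflation -- restriction sequence gives
\[
H^1(\Gamma;\g_{\chi t^\alpha})\cong H^1(K;\g_{\chi t^\alpha})^{\Gamma/K}=\ker(t\tau-1).
\]
Thus $\chi t^\alpha\in\calV$ exactly when $t^{-1}$ is an eigenvalue of $\tau$. This proves (1). For (2), take $\chi=1$: an automorphism of $H^1(K;\g)$ has no eigenvalues only if this space is zero.
\end{proof}

\subsection{The size of $\calV$}

\begin{prop}\label{codim:prop}
The set $\calV$ contains no point of finite order, and all its irreducible components have codimension at least two in $T$.
\end{prop}

\begin{proof}
Let $\psi$ be dual to a wall $\Sigma$, and let $\zeta\in T$ have finite order. The wall cuts $M$ into blocks, and on each of them $\zeta t^\psi$ agrees with $\zeta$. Proposition \ref{cut:prop} gives
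\begin{equation}\label{miss:eqn}
\zeta t^\psi\notin\calV\qquad\text{for all }t\in\matC^*.
\end{equation}
With $t=1$ we get the first assertion, and in particular $\calV\ne T$.

Suppose that $\calV$ has a component of codimension one. This is the zero set of a non-zero Laurent polynomial $p(\chi)=\sum_{h\in A}a_h\chi(h)$, where $A\subset H$ is finite and all the $a_h$ are non-zero. We claim that every class $\psi$ dual to a wall is constant on $A$. Write
\[
p(\chi t^\psi)=\sum_k p_k(\chi)\,t^k,\qquad p_k(\chi)=\sum_{h\in A,\ \psi(h)=k}a_h\chi(h).
\]
If $\psi$ took two values $k\ne l$ on $A$, the polynomial $p_kp_l$ would be non-zero. The points of finite order are Zariski dense in $T$, so it would not vanish at one of them, say $\zeta$. Then $p(\zeta t^\psi)$ would be a Laurent polynomial in $t$ with at least two terms, and would have a root in $\matC^*$. This contradicts (\ref{miss:eqn}), and the claim follows.

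The class $\phi$ is a linear combination of such classes, so it also takes a constant value $k$ on $A$. Hence $p(\chi t^\phi)=t^kp(\chi)$. If $\chi$ is a zero of $p$, then $\chi t^\phi\in\calV$ for all $t$, which contradicts Lemma \ref{eigen:lemma}(1).
\end{proof}

\subsection{Avoiding $\calV$}
The last step is a general fact about tori.

\begin{lemma}\label{avoid:lemma}
Let $H$ be free abelian of rank $r\ge1$. Let $\calW\subset\Hom(H,\matC^*)$ be a Zariski closed set with no points of finite order, all of whose components have codimension at least two. Every non-empty open cone $U\subset\Hom(H,\matR)$ contains a surjection $\alpha\colon H\to\matZ$ such that $t^\alpha\notin\calW$ for all $t\in\matC^*$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=1$, then $\calW$ is empty and $U$ contains a generator of $\Hom(H,\matZ)$.

Let $r\ge2$, and pick a point $\chi_j$ in each irreducible component of $\calW$. It has infinite order, so $\ker\chi_j$ spans a proper subspace of $H\otimes\matR$. Pick also two linearly independent vectors $u_1,u_2$ in a ball contained in $U$. The inequalities $u_1(h)<0<u_2(h)$ define a non-empty open cone in $H\otimes\matR$. It contains a primitive $h\in H$ outside those finitely many subspaces, so that $\chi_j(h)\ne1$ for all $j$.

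The group $H'=H/\matZ h$ is free of rank $r-1$, and its torus of characters is $T'=\{\chi:\chi(h)=1\}$. No component of $\calW$ lies in $T'$. So the components of $\calW\cap T'$ have dimension at most $r-3$, that is, codimension at least two in $T'$. The open cone $U\cap\Hom(H',\matR)$ is non-empty, because some point of the segment from $u_1$ to $u_2$ vanishes on $h$. The inductive hypothesis, applied to this cone and to $\calW\cap T'$, gives a surjection $H'\to\matZ$. Its composition with $H\to H'$ is the required $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general:teo}]
By Proposition \ref{codim:prop} and Lemma \ref{avoid:lemma}, there is a primitive $\alpha\in U$ with $t^\alpha\notin\calV$ for all $t$. Its kernel is finitely generated by hypothesis, so $\widetilde M_\alpha$ is infinitesimally rigid by Lemma \ref{eigen:lemma}(2).
\end{proof}

\subsection{Dimensions 4 and 5}

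\begin{proof}[Proof of Theorem \ref{main:teo}]
Let $M$ be $Z$ or $M^5$, and let $U$ be the cone of Corollary \ref{topology:cor}. Its primitive classes have finitely generated kernel. To apply Theorem \ref{general:teo} we only need the class $\phi$.

For $Z$ take $\phi=[f]$. It is non-zero, since otherwise $f$ would lift to a real function on $Z$ and would have a critical point of index 0. It is a multiple of a primitive class in $U$, so its kernel is finitely generated. For $M^5$ take the class in Fact \ref{five:fact}(2). In both cases $\phi$ is the class of a state, hence a linear combination of classes dual to walls.

We obtain a primitive $\alpha\in U$ for which $\widetilde M_\alpha$ is infinitesimally rigid. By Section \ref{covering:section} this manifold is geometrically infinite and has finitely generated fundamental group.
\end{proof}

\section{Further Results and Open Questions}\label{questions:section}

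\subsection{Manifolds with geodesic boundary}
For compact blocks, Proposition \ref{double:prop} is the main theorem of \cite{KS}. For non-compact blocks it gives the rigidity in dimension at least 5 that is predicted in \cite[Conjecture 6.2]{KS}. The introduction of that paper describes a flexible non-compact example in dimension 4. Accordingly, our argument as it stands does not apply to cusped 4-manifolds, since their walls may be cusped 3-manifolds, for which Fact \ref{lattice:fact} fails.

\subsection{Higher dimensions}
States whose class has finitely generated kernel are constructed in \cite{IMM2} also in dimensions 6, 7 and 8. By \cite{BNS}, such a class lies in an open cone whose primitive classes all have finitely generated kernel. Theorem \ref{general:teo} therefore extends the whole of Theorem \ref{main:teo} to these dimensions.

\subsection{Which classes are rigid?}
Battista conjectures in \cite{Bat} that $\widetilde M_\alpha$ is infinitesimally rigid whenever $M$ has finite volume and dimension at least 4, and $\alpha\neq0$ has finitely generated kernel. For the manifolds of Theorem \ref{general:teo} we obtain this for a dense set of directions in $U$, by applying the theorem to smaller cones. The method does not decide the rigidity of a prescribed class, such as the two certified in \cite{Bat}. By Lemma \ref{eigen:lemma}, a positive answer to the following question would settle the conjecture for our two manifolds.

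\begin{quest}
Is the set $\calV$ empty for $Z$ and for $M^5$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Bat}
L.~Battista, \emph{Infinitesimal rigidity for cubulated manifolds}, arXiv:2112.10696.

\bibitem{BM}
L.~Battista and B.~Martelli, \emph{Hyperbolic 4-manifolds with perfect circle-valued Morse functions}, Trans. Amer. Math. Soc. 375 (2022), 2597--2625.

\bibitem{BNS}
R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{Cal}
E.~Calabi, \emph{On compact, Riemannian manifolds with constant curvature. I}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961, 155--180.

\bibitem{DF}
W.~G.~Dwyer and D.~Fried, \emph{Homology of free abelian covers. I}, Bull. London Math. Soc. 19 (1987), 350--352.

\bibitem{GR}
H.~Garland and M.~S.~Raghunathan, \emph{Fundamental domains for lattices in ($\matR$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.

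\bibitem{IMM1}
G.~Italiano, B.~Martelli and M.~Migliorini, \emph{Hyperbolic 5-manifolds that fiber over $S^1$}, Invent. Math. 231 (2023), 1--38.

\bibitem{IMM2}
G.~Italiano, B.~Martelli and M.~Migliorini, \emph{Hyperbolic manifolds that fibre algebraically up to dimension 8}, J. Inst. Math. Jussieu 23 (2024), 609--646.

\bibitem{JNW}
K.~Jankiewicz, S.~Norin and D.~T.~Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu 20 (2021), 957--987.

\bibitem{KS}
S.~P.~Kerckhoff and P.~A.~Storm, \emph{Local rigidity of hyperbolic manifolds with geodesic boundary}, J. Topol. 5 (2012), 757--784; arXiv:0906.2472.

\bibitem{LS}
Y.~Liu and A.~I.~Suciu, \emph{Twisted homology jump loci, twisted Alexander polynomials, and $\Sigma$-invariants}, arXiv:2605.28595.

\bibitem{McM}
C.~T.~McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

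\bibitem{Millson}
J.~J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976), 235--247.

\bibitem{Milnor}
J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{NS}
H.~Namazi and J.~Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. 209 (2012), 323--395.

\bibitem{Sch}
A.~Schinzel, \emph{Polynomials with special regard to reducibility}, with an appendix by U.~Zannier, Cambridge University Press, 2000.

\bibitem{Ti}
D.~Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem{We1}
A.~Weil, \emph{On discrete subgroups of Lie groups. II}, Ann. of Math. 75 (1962), 578--602.

\bibitem{We2}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

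\end{thebibliography}

\end{document}
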